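\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\NA}{NA}
\DeclareMathOperator{\NRA}{NRA}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Norm attaining and numerical radius attaining operators]{On the denseness of norm attaining and of numerical radius attaining operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the denseness of the norm attaining operators on a Banach space with the denseness of the numerical radius attaining ones, and we show that neither implies the other, for real or for complex scalars. In fact, the numerical radius attaining operators may fail to be dense on a space with Lindenstrauss' property A, and also on a space with property B.

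For complex scalars even property $\beta$ is not sufficient, in contrast with Acosta's theorem for real spaces. If the constant of property $\beta$ is $\rho$, then every norm-one operator is within $5\rho$ of the set of numerical radius attaining operators, and this order is optimal.
\end{abstract}

\section{Introduction}
Let $X$ be a Banach space over $\K=\R$ or $\C$, with closed unit ball $B_X$, unit sphere $S_X$ and dual $X^*$. The space of bounded linear operators from $X$ into a Banach space $W$ is $L(X,W)$, and $\NA(X,W)$ consists of those which attain their norm. We abbreviate $L(X,X)$ to $L(X)$. For $\varphi\in X^*$ and $w\in W$, the operator $x\longmapsto\varphi(x)w$ is written $\varphi\otimes w$. Put
$$
\Pi(X):=\{(x,f)\in S_X\times S_{X^*}\ :\ f(x)=1\}.
$$
The \emph{numerical radius} of $T\in L(X)$ is
$$
v(T):=\sup\{|f(Tx)|\ :\ (x,f)\in\Pi(X)\},
$$
and $\NRA(X)$ is the set of operators for which this supremum is a maximum.

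Besides the Bishop-Phelps theorem \cite{BP}, two classical facts will be used. First, if $\Gamma\subseteq\Pi(X)$ and the first coordinates of the elements of $\Gamma$ are dense in $S_X$, then
\begin{equation}\label{eq-dense}
v(T)=\sup\{|f(Tx)|\ :\ (x,f)\in\Gamma\}\qquad\bigl(T\in L(X)\bigr)
\end{equation}
(see \cite[Theorem~9.3]{BD}). The second is \emph{Stegall's principle} \cite{Stegall}: if $\phi$ is a bounded continuous real function on a non-empty bounded closed subset $K$ of a reflexive space, then there are functionals $h$ of arbitrarily small norm such that $\phi+\re h$ attains its maximum on $K$. When $K$ and $\phi$ are invariant under modulus-one scalars, $\phi+|h|$ attains its maximum too.

Following J.~Lindenstrauss \cite{Lin}, $X$ has \emph{property A} if $\NA(X,W)$ is dense in $L(X,W)$ for every $W$, and \emph{property B} if $\NA(W,X)$ is dense in $L(W,X)$ for every $W$. Either of them makes $\NA(X,X)$ dense. He proved that property B follows from \emph{property $\beta$ with constant $\rho\in[0,1)$}, which asks for a family $\{(x_i,x_i^*)\}\subseteq\Pi(X)$ such that
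$$
|x_j^*(x_i)|\leq\rho\quad(i\neq j)\qquad\text{and}\qquad\|x\|=\sup_i|x_i^*(x)|\quad(x\in X).
$$

The question of the denseness of $\NRA(X)$ was raised by B.~Sims in 1972 (see \cite{BS}), and the answers obtained since then follow closely those for the norm. The Radon-Nikod\'ym property implies property A \cite{Bourgain}, and it implies that $\NRA(X)$ is dense \cite{AP}. The same is true of Schachermayer's property $\alpha$ (see \cite{Sch} and \cite[Proposition~3.1]{CMM}). M.~Acosta \cite{Acosta} showed that $\NRA(X)$ is dense for every \emph{real} space with property $\beta$. By a renorming theorem of J.~Partington \cite{Par}, every real space therefore has an equivalent norm for which $\NRA(X)$ is dense. On the negative side, R.~Pay\'a's first counterexample \cite{Paya}, and the later ones in \cite{AAP} and \cite{CMM}, are built on pairs of spaces for which the norm attaining operators are not dense. A recent account can be found in \cite{KLMR}.

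This parallelism leads to the question of whether one of the two denseness properties implies the other, and whether properties A and B are sufficient for the denseness of $\NRA(X)$. To our knowledge, no space separating the two properties was known. We answer these questions in the negative, for both scalar fields.

Sections \ref{sect-A} and \ref{sect-B} deal with spaces on which $\NA(X,X)$ is dense and $\NRA(X)$ is not. In section~\ref{sect-A} we give a real or complex example with property A. In section~\ref{sect-B} we give a real example with property B and a complex one with property $\beta$. Thus, Acosta's theorem does not extend to complex scalars, and item (c) of \cite[Proposition~3.1]{CMM}, where it is quoted with no mention of the field, has to be read in the real case. We also measure how far the complex version is from being true.

Section~\ref{sect-converse} goes in the opposite direction. It contains a real or complex space on which $\NRA(X)$ is dense and $\NA(X,X)$ is not.

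\section{When the space has property A}\label{sect-A}
We construct a unit ball generated by a sequence of layers, on each of which operators can be perturbed so as to attain their norm. The layers accumulate at a bad set. Their position is chosen so that the bad set is never needed to compute a norm, whereas some numerical radii can only be attained there.

\begin{theorem}\label{th-A}
There is a separable Banach space $X$, real or complex as desired, which has property A and for which $\NRA(X)$ is not dense in $L(X)$.
\end{theorem}

The bad set comes from a space of W.~Gowers \cite{Gowers}, first used for numerical radii in \cite{AAP}. Put $H_m=1+\frac12+\dots+\frac1m$ and $H_0=0$. Let $G$ be the completion of the finitely supported scalar sequences under the norm
$$
\|g\|=\sup\Bigl\{\frac1{H_{|F|}}\sum_{j\in F}|g(j)|\ :\ F\subseteq\N\text{ finite and non-empty}\Bigr\}.
$$
The unit vectors $e_n$ have norm one, $|g(n)|\leq\|g\|$, and an average of $m$ different $e_n$'s has norm $1/H_m$. The $m$-th largest of the numbers $|g(j)|$ is at most $\|g\|H_m/m$, so the formal identity $J:G\longrightarrow\ell_2$ is bounded, with $\|J\|\geq1$. The following observation is due to Gowers.

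\begin{lemma}\label{lem-flat}
For every $g\in B_G$ there are $n\in\N$ and $\delta>0$ such that $g+\lambda e_n\in B_G$ whenever $|\lambda|\leq\delta$.
\end{lemma}

\begin{proof}
Approximating $g$ by finitely supported sequences, we find $N$ such that $\sum_{j\in F}|g(j)|\leq H_{|F|}/2$ if $|F|>N$. Take $\delta=1/(2N)$ and $n$ with $|g(n)|\leq\delta$. If $n\in F$ and $|F|=m$, the sum over $F$ of the moduli of the coordinates of $g+\lambda e_n$ is at most $H_m/2+\delta$ when $m>N$, and at most $H_{m-1}+1/N$ when $m\leq N$. Neither bound exceeds $H_m$.
\end{proof}

The next lemma is a form of the differentiation argument in \cite{Paya,AAP,CMM}.

\begin{lemma}\label{lem-kink}
Let $\psi:\ell_2\longrightarrow\R$ be differentiable in the real sense, and let $b\in\ell_2$, $c\in\K$ and $y_0\in S_{\ell_2}$ satisfy
$$
\psi(y)+|\ip by+c|\leq\psi(y_0)\qquad\bigl(y\in S_{\ell_2}\bigr).
$$
Then $\|b\|=|c|$.
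\end{lemma}

\begin{proof}
Taking $y=y_0$ we get $\ip b{y_0}=-c$, so it suffices to see that $b$ is a multiple of $y_0$. If not, there is a unit vector $y_1\perp y_0$ with $a=|\ip b{y_1}|>0$. Then
$$
\psi(y_0\cos t+y_1\sin t)\leq\psi(y_0)-a|t|+O(t^2),
$$
which is incompatible with differentiability at $t=0$.
\end{proof}

Here and in the next section we use the numbers
$$
\gamma_k=2^{-k-2},\qquad r_k=1-8\gamma_k^2\qquad(k\geq1).
$$

\begin{proof}[Proof of Theorem~\ref{th-A}]
Let $Y$ and $H$ be two copies of $\ell_2$, let $(h_n)$ be an orthonormal basis of $H$, and let $(d_n)$ be a dense sequence in $B_G$. Put $Z=G\oplus_1H$, and regard $G$ and $H$ as subspaces of $Z$. In $X=Y\oplus Z$ consider the sets $P_0=B_Y\times B_H$ and
$$
P_{k,n}=r_kB_Y\times\bigl\{\lambda\bigl((1+\gamma_k)d_n+\gamma_kh_n\bigr)\ :\ |\lambda|\leq1\bigr\},\qquad P_k=\bigcup_nP_{k,n}\quad(k\geq1).
$$
We define $B_X$ to be the closed convex hull of $\bigcup_{k\geq0}P_k$. Since $(h_n)$ is weakly null,
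\begin{equation}\label{eq-layers}
r_kB_Y\times(1+\gamma_k)B_G\subseteq B_X\qquad(k\geq1).
\end{equation}
Letting $k\to\infty$ and using $P_0$, we obtain the first of the inclusions
\begin{equation}\label{eq-ball}
B_Y\times B_Z\subseteq B_X\subseteq\bigl\{(y,z)\ :\ \|y\|+2(\|z\|-1)_+^2\leq1\bigr\}.
\end{equation}
The second holds because the last set is closed, convex and contains every $P_k$. In particular, $B_X$ is the unit ball of a complete norm, and $\|y\|\leq\|\xi\|$, $\|z\|\leq2\|\xi\|$ for $\xi=(y,z)$.

\smallskip
\noindent\textsc{Step 1:} \emph{$X$ has property A.} Let $W\neq\{0\}$ be a Banach space. For $S\in L(X,W)$ put $N_k(S)=\sup\{\|S\xi\|:\xi\in P_k\}$, so that $\|S\|=\sup_{k\geq0}N_k(S)$.

We claim that this supremum is a maximum. Otherwise $\|S\|=\limsup_kN_k(S)$. Every point of $P_k$ is within $2\gamma_k$ of $B_Y\times B_G$, so there are $y_j\in B_Y$, $g_j\in B_G$ and $w_j^*\in S_{W^*}$ such that the limits
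$$
a=\lim_j|w_j^*(S(y_j,0))|,\qquad b=\lim_j|w_j^*(S(0,g_j))|
$$
exist and $a+b\geq\|S\|$. By Eq.~\eqref{eq-layers}, $r_ka+(1+\gamma_k)b\leq\|S\|\leq a+b$. Hence $b\leq8\gamma_ka$ for every $k$, that is, $b=0$. But then $N_0(S)\geq a\geq\|S\|$, a contradiction.

So the closed sets $\{S:\|S\|=N_k(S)\}$ cover $L(X,W)$, and by Baire's theorem the union of their interiors is dense. It is therefore enough to show that, for each $k$, the operators for which the supremum $N_k$ is attained are dense.

Let $K$ be $P_0$ or one of the sets $P_{k,n}$. It lies in a reflexive subspace of $X$, so Stegall's principle gives an arbitrarily small $h\in X^*$ such that $\|S(\cdot)\|+|h|$ attains its maximum on $K$ at some $\xi_0$. Choose $w\in S_W$ with $\|S\xi_0+h(\xi_0)w\|=\|S\xi_0\|+|h(\xi_0)|$. Then $S+h\otimes w$ attains its largest norm on $K$ at $\xi_0$. This settles the case $k=0$.

Let $k\geq1$ and $\eps>0$. We may find $n$ and a point $\xi\in P_{k,n}$ with $|\lambda|=1$ such that $\|S\xi\|>N_k(S)-\eps\gamma_k$. Let $h_n^*\in X^*$ be the coordinate functional of $h_n$. It has norm at most $2$, it vanishes on $P_{k,m}$ for $m\neq n$, and $|h_n^*(\xi)|=\gamma_k$. For a suitable $w\in S_W$, the operator $S'=S+\eps h_n^*\otimes w$ satisfies
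$$
\|S'\xi\|>N_k(S)\geq\sup\{\|S'\xi'\|\ :\ \xi'\in P_{k,m},\ m\neq n\}.
$$
This strict inequality survives small perturbations of $S'$, so the preceding paragraph, with $K=P_{k,n}$, finishes the step.

\smallskip
\noindent\textsc{Step 2:} \emph{$\NRA(X)$ is not dense.} Define $T(y,g+h)=(Jg,0)$, and let $S\in L(X)$ satisfy $\eps:=\|S-T\|<1/5$. Write $S\xi=(Uy+Dz,C\xi)$ for $\xi=(y,z)$. Then
$$
\|U\|\leq\eps,\qquad\|D(g+h)-Jg\|\leq\eps\|g+h\|,\qquad\|C\xi\|\leq2\eps\|\xi\|.
$$
Put
$$
\mu=\sup\bigl\{|\ip{Uy}y|+|\ip{Dz}y|\ :\ y\in S_Y,\ z\in B_Z\bigr\}\geq1-\eps.
$$
For $y\in S_Y$ and $z\in B_Z$, the functional $(\ip\cdot y,0)$ has norm one and takes the value $1$ at $(y,z)\in B_X$. Rotating $z$, we see that $\mu\leq v(S)$.

Let $(\xi,f)\in\Pi(X)$, with $\xi=(y,z)$ and $f=(y^*,z^*)$. Write $s=\|z^*\|$ and $\gamma=(\|z\|-1)_+$. By Eq.~\eqref{eq-ball},
$$
\|y^*\|+s\leq1=f(\xi)\leq\|y^*\|\,\|y\|+s(1+\gamma).
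$$
Hence $2\gamma^2\|y^*\|\leq(1-\|y\|)\|y^*\|\leq s\gamma$, and so $\gamma\|y^*\|\leq s/2$. The ball $B_X$ is invariant under the surjective isometries of $Y$, which forces $\re y^*(y)=\|y^*\|\,\|y\|$. Thus there is $y_0\in S_Y$ with $y=\|y\|y_0$ and $y^*=\|y^*\|\ip\cdot{y_0}$. It follows that
$$
|f(S\xi)|\leq\|y^*\|(1+\gamma)\mu+2\eps s\leq\mu-s\Bigl(\frac\mu2-2\eps\Bigr),
$$
where $\mu/2-2\eps>0$.

Suppose that $S$ attains its numerical radius at $(\xi,f)$. Then $v(S)=\mu$ and $s=0$, so $y=y_0$, $z\in B_Z$, and there is a modulus-one $\omega$ with $\omega\ip{Uy_0+Dz}{y_0}=\mu$. Write $z=g+h$. We have $g\neq0$, since otherwise $\mu\leq2\eps$. Lemma~\ref{lem-flat}, applied to $g/\|g\|$, gives $n$ and $\delta>0$ such that $z+\lambda e_n\in B_Z$ for $|\lambda|\leq\delta$. Consequently,
$$
\re\omega\ip{Uy'+Dz}{y'}+|\ip{\delta De_n}{y'}|\leq\mu\qquad\bigl(y'\in S_Y\bigr).
$$
Lemma~\ref{lem-kink} yields $De_n=0$, although $\|De_n\|\geq1-\eps$. So $\dist(T,\NRA(X))\geq1/5$.
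\end{proof}

\section{When the space has property B}\label{sect-B}
We begin with real scalars. In view of \cite{Acosta}, an example cannot have property $\beta$. We use layers of functionals which are less and less isolated, somewhat as in property quasi-$\beta$ \cite{AAP96}.

\begin{theorem}\label{th-B}
There is a separable real Banach space $X$ which has property B and for which $\NRA(X)$ is not dense in $L(X)$.
\end{theorem}

We recall a standard way of producing property $\beta$, valid for both fields. Let $E$ be a separable Banach space with norm $p$. Fix a sequence $(f_n)$ in $B_{E^*}$ such that $\limsup_n|f_n(u)|=p(u)$ for all $u\in E$. Let $\widetilde E$ be $c_0\oplus E$ with the norm
$$
\|(x,u)\|=\sup_n|b_n^*(x,u)|,\qquad\text{where }\ b_n^*(x,u)=x(n)+f_n(u).
$$
Since $p(u)\leq\|(x,u)\|$, this norm is equivalent to the product norm. The vectors $b_n=(e_n,0)$ satisfy $b_m^*(b_n)=\delta_{mn}$. Segments in $B_E$ can be lifted as follows.

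\begin{lemma}\label{lem-lift}
Let $(x,u)\in B_{\widetilde E}$, $w\in E$ and $\delta>0$ be such that $p(u+\lambda w)\leq1$ for $|\lambda|\leq\delta$. Then there is $x'\in c_0$ such that $\|(x',w)\|\leq p(w)$ and $(x,u)+\lambda(x',w)\in B_{\widetilde E}$ for $|\lambda|\leq\delta/2$.
\end{lemma}

\begin{proof}
Put $x'(n)=-f_n(w)$ if $\delta|f_n(w)|\leq2|x(n)|$, and $x'(n)=0$ otherwise. Then $x'\in c_0$. In the first case $b_n^*(x',w)=0$. In the second, $b_n^*(x',w)=f_n(w)$ and
$$
|b_n^*(x,u)|+\frac\delta2|f_n(w)|\leq|f_n(u)|+\delta|f_n(w)|\leq1.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-B}]
Let $Z=\widetilde G$, and define $\widetilde J:Z\longrightarrow\ell_2$ by $\widetilde J(x,g)=Jg$. By Lemmas \ref{lem-flat} and \ref{lem-lift}, for each $z\in B_Z$ there are $\zeta\in B_Z$ and $\delta>0$ with
\begin{equation}\label{eq-flatZ}
z\pm\delta\zeta\in B_Z\qquad\text{and}\qquad\|\widetilde J\zeta\|=1.
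\end{equation}
Split $\N$ into infinite sets $I_k$, $k\geq1$, and choose pairs $(u_m,\sigma_m)$ so that those with $m\in I_k$ are dense in $S_{\ell_2}\times\{-1,1\}$ for each $k$. For $\xi=(y,t,z)$ in $X=\ell_2\oplus\R\oplus Z$ put
$$
\psi_m(\xi)=r_k\ip y{u_m}+(1+\gamma_k)\sigma_mt+\gamma_k^2b_m^*(z)\qquad(m\in I_k),
$$
and $\|\xi\|=\max\{\|z\|,\ \sup_m|\psi_m(\xi)|\}$. The supremum of $|\psi_m(\xi)|$ over $I_k$ differs from $r_k\|y\|+(1+\gamma_k)|t|$ by at most $\gamma_k^2\|z\|$. Therefore,
\begin{gather}
r_k\|y\|+(1+\gamma_k)|t|\leq(1+\gamma_k^2)\|\xi\|,\qquad\|y\|+|t|\leq\|\xi\|,\label{eq-B1}\\
\|(y,0,z)\|=\max\{\|y\|,\|z\|\},\qquad\|(y,t,0)\|\leq\|y\|+\tfrac98|t|.\label{eq-B2}
\end{gather}

\smallskip
\noindent\textsc{Step 1:} \emph{$X$ has property B.} Let $W\neq\{0\}$. For $S=(S_1,S_2,S_3)\in L(W,X)$ put
$$
N_0(S)=\|S_3\|=\sup_m\|b_m^*\circ S_3\|,\qquad N_k(S)=\sup_{m\in I_k}\|\psi_m\circ S\|,\qquad N_\infty(S)=\|S_1\|.
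$$
Suppose that $\|S\|=1>N_k(S)$ for every finite $k$. Then $\limsup_kN_k(S)=1$, so there are $w_j\in B_W$ with $\|S_1w_j\|+|S_2w_j|\to1$. By Eq.~\eqref{eq-B1},
$$
\gamma_k|t|\leq9\gamma_k^2+(1-\|y\|-|t|)\qquad\bigl((y,t,z)\in B_X,\ k\geq1\bigr).
$$
Hence $S_2w_j\to0$ and $N_\infty(S)=1$. This shows that the closed sets
$$
\mathcal C_k=\{S\ :\ \|S\|=N_k(S)\}\qquad(k=0,1,\dots,\infty)
$$
cover $L(W,X)$, so the union of their interiors is dense.

The interior of $\mathcal C_\infty$ is empty. Indeed, given $S$ and $\eps>0$, pick $w\in S_W$ with $\|S_1w\|>\|S_1\|-\eps$, and add to $S_2$ a functional of norm $\eps$ so that the result has modulus at least $\eps$ at $w$. By Eq.~\eqref{eq-B1}, the new operator has norm greater than $\|S_1\|$.

Let $S\neq0$ be interior to $\mathcal C_k$, with $1\leq k<\infty$. By the Bishop-Phelps theorem, there are $m\in I_k$ and a norm attaining $\varphi\in W^*$ with $\|\varphi\|>N_k(S)$ and $\|\varphi-\psi_m\circ S\|$ as small as we wish. The operator
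$$
S'=S+\gamma_k^{-2}(\varphi-\psi_m\circ S)\otimes(0,0,b_m)
$$
satisfies $\psi_m\circ S'=\varphi$ and $\psi_l\circ S'=\psi_l\circ S$ for $l\neq m$. It still belongs to $\mathcal C_k$, so $\|S'\|=\|\varphi\|$ and $S'$ attains its norm. The case $k=0$ is the same, with $b_m^*\circ S_3$ in place of $\psi_m\circ S$ and without the factor $\gamma_k^{-2}$.

\smallskip
\noindent\textsc{Step 2:} \emph{$\NRA(X)$ is not dense.} Put $\kappa=1/100$, $\eta=\kappa/\|J\|$ and
$$
T(y,t,z)=(y+\eta\widetilde Jz,0,0).
$$
Let $\|S-T\|<\eta/2$, and write $S\xi=(y+F\xi,M\xi,C\xi)$. Then $\|F\|\leq2\kappa$, while $\|M\|$ and $\|C\|$ are less than $\eta/2\leq\kappa$. For $y\in S_{\ell_2}$ and $z\in B_Z$ define
$$
\Phi(y,z)=1+\ip{F(y,0,z)}y+|M(y,0,z)|,
$$
and let $\mu=\sup\Phi$. The functionals $(\ip\cdot y,\pm1,0)$ have norm one and take the value $1$ at $(y,0,z)$, so $1-2\kappa\leq\mu\leq v(S)$.

Suppose that $|f(S\xi)|=v(S)$ for some $(\xi,f)\in\Pi(X)$, where $\xi=(y,t,z)$. The functionals norming $\xi$ form a $w^*$-compact face of $B_{X^*}$, so we may assume that $f$ is an extreme point of $B_{X^*}$. By Milman's theorem, $f$ is a $w^*$-limit of functionals $\pm(0,0,b_m^*)$ or $\pm\psi_m$. In the first case $|f(S\xi)|\leq\kappa$, which is too small. Hence, for some $\gamma\in\{0,\gamma_1,\gamma_2,\dots\}$ and $r=1-8\gamma^2$,
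$$
f=(\ip\cdot{y^*},\tau,\gamma^2z^*),\qquad\|y^*\|\leq r,\quad|\tau|\leq1+\gamma,\quad\|z^*\|\leq1.
$$
In the sum
\begin{equation}\label{eq-value}
f(S\xi)=\ip y{y^*}+\ip{F\xi}{y^*}+\tau M\xi+\gamma^2z^*(C\xi),
\end{equation}
the last three terms contribute at most $4\kappa$ in modulus. So $|\ip y{y^*}|\geq1-6\kappa$, and $s:=1-\|y\|$ satisfies $|t|\leq s\leq6\kappa$. We also have
\begin{equation}\label{eq-state}
1=f(\xi)\leq\ip y{y^*}+(1+\gamma)|t|+\gamma^2.
\end{equation}
In particular $\ip y{y^*}>0$, and therefore $f(S\xi)=v(S)$.

From Eq.~\eqref{eq-state} we get $1\leq r(1-s)+(1+\gamma)s+\gamma^2$, whence $s\geq3\gamma$. Together with Eq.~\eqref{eq-B1}, it also gives $\ip y{y^*}\geq r\|y\|-2\gamma^2$. Thus $y_0=y/\|y\|$ satisfies $\ip{y_0}{y^*}\geq1-12\gamma^2$, and so $\|y^*-y_0\|\leq5\gamma\leq2s$. Finally, $\xi_0=(y_0,0,z)$ satisfies $\|\xi-\xi_0\|\leq3s$, by Eq.~\eqref{eq-B2}. Inserting these estimates in Eq.~\eqref{eq-value}, we obtain
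$$
v(S)\leq1-s+\ip{F\xi}{y_0}+|M\xi|+5\kappa s\leq\Phi(y_0,z)-(1-14\kappa)s.
$$
Hence $\Phi(y_0,z)=\mu$.

Take $\sigma=\pm1$ with $\sigma M\xi_0=|M\xi_0|$, and $\zeta$, $\delta$ as in Eq.~\eqref{eq-flatZ}. Put $b=F(0,0,\zeta)$ and $c=\sigma M(0,0,\zeta)$. For every $y'\in S_{\ell_2}$,
$$
1+\ip{F(y',0,z)}{y'}+\sigma M(y',0,z)+\delta|\ip b{y'}+c|\leq\mu.
$$
Lemma~\ref{lem-kink} gives $\|b\|=|c|$. This is absurd, since $\|b\|>\eta/2>|c|$.
\end{proof}

For complex scalars a much stronger failure occurs, in a subspace of $c_0$ of codimension two. The reason is that one has to maximize the \emph{modulus} of a functional on a face of the ball, and the Bishop-Phelps theorem does not hold for moduli, as V.~Lomonosov discovered \cite{Lom}. His example is not needed here.

\begin{theorem}\label{th-beta}
For every $0<\rho\leq1/3$ there are a complex Banach space $X$ having property $\beta$ with constant $\rho$, and a rank-one operator $T\in L(X)$ of norm one, such that $\dist(T,\NRA(X))\geq\rho/5$.
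\end{theorem}

The proof rests on the following lemma.

\begin{lemma}\label{lem-face}
Let $X$ be a closed subspace of the complex space $c_0$ on which the coordinate functionals are linearly independent. Fix a coordinate $i$ and put $F=\{x\in B_X:x(i)=1\}$. If $\varphi\in X^*$ and $|\varphi|$ attains a positive maximum $m$ on $F$, then $\|\varphi\|=m$.
\end{lemma}

\begin{proof}
We may suppose that $\varphi(x_0)=m$ with $x_0\in F$. The set $I=\{j:|x_0(j)|=1\}$ is finite, and $\sup_{j\notin I}|x_0(j)|<1$. If $z\in X$ vanishes on $I$, then $x_0+\lambda z\in F$ for all small $\lambda$, so $\varphi(z)=0$. Hence there are scalars $a_j$ with sum $m$ such that
$$
\varphi(x)=\sum_{j\in I}a_j\frac{x(j)}{x_0(j)}\qquad(x\in X).
$$
By independence, restriction maps $X$ onto $\C^I$. So, whenever the numbers $\lambda_j$, $j\in I\setminus\{i\}$, are close to $1$ and $|\lambda_j|\leq1$, there is $x\in F$ with $x(j)=\lambda_jx_0(j)$ for these $j$. Therefore,
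$$
\Bigl|a_i+\sum_{j\neq i}\lambda_ja_j\Bigr|\leq m.
$$
Moving one $\lambda_j$ at a time, we get $\re((\lambda_j-1)a_j)\leq0$, that is, $a_j\geq0$ for $j\neq i$. Put $s=\sum_{j\neq i}a_j$, so that $a_i=m-s$ is real. Taking all $\lambda_j$ equal to $e^{\mathrm it}$ with $t\neq0$ small, we get
$$
m^2\geq|a_i+e^{\mathrm it}s|^2=m^2-2a_is(1-\cos t).
$$
Thus $a_i\geq0$ if $s>0$, while $a_i=m$ if $s=0$. It follows that $\|\varphi\|\leq\sum_j|a_j|=m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-beta}]
Put $c=4\rho/5$, and let $\omega_1,\omega_2,\omega_3$ be the cube roots of unity. Choose numbers $0<p_n\leq\rho/2$ with sum $1$, and write $p(x)=\sum_np_nx(n)$ for $x\in c_0$. Identify $c_0$ with $\C\oplus_\infty c_0\oplus_\infty c_0\oplus_\infty c_0$. Let $X$ consist of those $(t,x_1,x_2,x_3)$ for which
$$
p(x_1)+c\omega_1t=p(x_2)+c\omega_2t=p(x_3)+c\omega_3t,
$$
and let $\varphi\in X^*$ be this common value. No non-zero element of the annihilator of $X$ is finitely supported, so the coordinate functionals are independent on $X$.

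They also witness property $\beta$ with constant $\rho$. For the coordinate $t$ we use
$$
\xi_0=(1,-c\omega_1u,-c\omega_2u,-c\omega_3u),\qquad\text{where }p(u)=1,\ \|u\|\leq5/4.
$$
For the $n$-th coordinate of $x_k$ we take $x_k=e_n-p_nu_n$ and the other components equal to zero, where $p(u_n)=1$, $u_n(n)=0$ and $\|u_n\|\leq2$.

Since $\varphi=\frac13\sum_kp(x_k)$, considering vectors $(0,x,x,x)$ shows that $\|\varphi\|=1$. Let $F$ be the face of $B_X$ on which $t=1$. We claim that
\begin{equation}\label{eq-gap}
1-c\leq\sup_F|\varphi|\leq1-c/2.
\end{equation}
If $a$ is a value of $\varphi$ on $F$, then $|a-c\omega_k|\leq1$ for all $k$. For some $k$ we have $\re(\overline a\omega_k)\leq-|a|/2$, and then $1\geq|a|^2+c|a|+c^2\geq(|a|+c/2)^2$. Conversely, any $a\in[0,1-c)$ is obtained with $x_k=(a-c\omega_k)x$, where $p(x)=1$ and $\|x\|$ is close to $1$.

Let $T=\varphi\otimes\xi_0$ and $\|S-T\|<\rho/5=c/4$. Let $\varphi'$ be the coordinate $t$ of $S$, so that $\|\varphi'-\varphi\|<c/4$. By Eq.~\eqref{eq-gap},
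$$
v(S)\geq\sup_F|\varphi'|>1-\rho\geq2/3,
$$
whereas all other coordinates of $S$ have norm at most $6\rho/5\leq2/5$. Suppose that $S$ attains its numerical radius at $(\xi,f)$. Extending $f$ to a norm-one element of $\ell_1$, we see that it is a convex combination of rotations of coordinate functionals which have modulus one at $\xi$. For one of these coordinates $S\xi$ has modulus at least $v(S)$, and it can only be the coordinate $t$. So $|\varphi'|$ attains its maximum on $F$, at a rotation of $\xi$. Lemma~\ref{lem-face} and Eq.~\eqref{eq-gap} now give the contradiction
$$
1-c/4<\|\varphi'\|=\sup_F|\varphi'|<1-c/2+c/4.\qedhere
$$
\end{proof}

The order of the bound in Theorem~\ref{th-beta} cannot be improved. In particular, $\rho=0$ is the only constant for which property $\beta$ forces the denseness of $\NRA(X)$ in the complex case.

\begin{prop}
If $X$ has property $\beta$ with constant $\rho$, then $\dist(T,\NRA(X))\leq5\rho\|T\|$ for every $T\in L(X)$.
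\end{prop}

\begin{proof}
Since $0\in\NRA(X)$ and the constant may always be increased, we can assume that $0<\rho<1/5$ and $\|T\|=1$. Let $\eps>0$ be small, and choose $i$ such that $\varphi=T^*x_i^*$ has norm greater than $1-\eps$. For a suitable modulus-one $\omega$, the functional $(1+3\rho)\varphi+2\rho\omega x_i^*$ has modulus at least $2\rho$ at $x_i$. Let $h$ be a norm attaining functional within $\eps$ of it, and put $S=T+(h-\varphi)\otimes x_i$. Then $\|S-T\|\leq5\rho+\eps$ and $S^*x_i^*=h$. For small $\eps$ and all $j\neq i$,
\begin{gather*}
\|S^*x_j^*\|\leq1+\rho(5\rho+\eps)<(1+3\rho)(1-\eps)-2\rho-\eps\leq\|h\|,\\
\rho\|h\|\leq\rho(1+5\rho+\eps)<2\rho-\eps\leq|h(x_i)|.
\end{gather*}
By the first line, $\|S\|=\|h\|$. Take $x\in S_X$ with $h(x)=\|h\|$. If $|x_i^*(x)|<1$, then $\|x+\lambda x_i\|\leq1+\rho|\lambda|$ for all small $\lambda$. This implies $|h(x_i)|\leq\rho\|h\|$, against the second line. So $|x_i^*(x)|=1$ and $|x_i^*(Sx)|=\|S\|$, which shows that $S\in\NRA(X)$.
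\end{proof}

\section{When the numerical radius attaining operators are dense}\label{sect-converse}
For the converse we keep Lindenstrauss' obstruction \cite{Lin}: an operator which carries a flat part of the ball into a strictly convex part of the sphere. The numerical radius, however, only pairs a functional with the face it exposes. We arrange for the faces exposed by the strictly convex part to stay away from the flat part.

\begin{theorem}\label{th-converse}
There is a separable Banach space $X$, real or complex as desired, such that $\NRA(X)$ is dense in $L(X)$ and $\NA(X,X)$ is not.
\end{theorem}

\begin{proof}
We first renorm $G$ in the manner of \cite{Sch}. Choose finitely supported $d_n\in B_G$ with $d_n(n)=0$, in such a way that each element of a dense subset of $B_G$ occurs infinitely often. Put $a_n=\frac12e_n+\frac14d_n$ and $a_n^*(g)=2g(n)$. Then
$$
a_n^*(a_n)=1\qquad\text{and}\qquad|a_n^*(a_m)|\leq1/2\quad(m\neq n).
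$$
Let $A$ be the closed absolutely convex hull of the $a_n$, with gauge $\|\cdot\|_A$. Since long averages of the $e_n$ are small, $\frac14B_G\subseteq A\subseteq B_G$.

Let $E=\K\oplus\ell_2\oplus G$, with the norm
$$
p(t,y,g)=\max\Bigl\{|t|+\tfrac12\|y\|,\ \ \|g\|,\ \ \tfrac78\|y\|+\tfrac18\|g\|_A\Bigr\}.
$$
For $\xi=(x,t,y,g)\in\widetilde E$ put $Q\xi=y$. We define $X$ to be $\widetilde E$ with the equivalent norm
$$
\|\xi\|=\max\Bigl\{\|Q\xi\|,\ \sup_n|b_n^*(\xi)|\Bigr\}.
$$
The map $\iota y=(0,0,y,0)$ is an isometry from $\ell_2$ into $X$, with $Q\iota y=y$ and $|b_n^*(\iota y)|\leq\frac78\|y\|$.

\smallskip
\noindent\textsc{Step 1:} \emph{$\NA(X,X)$ is not dense.} Put $\eta=1/(20\|J\|)$, and define $V\in L(X,\ell_2)$ by $V\xi=te_1+\eta Jg$. Note that $\|V\|\geq1$. Suppose that $S\in L(X)$ attains its norm at $\xi=(x,t,y,g)\in S_X$ and that $\|S-\iota V\|<\eta$. Then
$$
\sup_n\|S^*b_n^*\|\leq\tfrac78\|V\|+\eta<\|V\|-\eta\leq\|QS\|,
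$$
so $QS$ attains its norm at $\xi$. It follows that $|t|\geq\|V\xi\|-\frac1{20}\geq\frac{17}{20}$, and hence $\|y\|\leq\frac12$.

Take $n$ and $\delta$ for $g$ from Lemma~\ref{lem-flat}. For $|\lambda|\leq\delta$ we have $p(t,y,g+\lambda e_n)\leq1$, because the third term in the definition of $p$ is at most $\frac7{16}+\frac12$. Lemma~\ref{lem-lift} gives $\zeta=(x',0,0,e_n)\in B_X$ with $\xi\pm\frac\delta2\zeta\in B_X$. Since $\ell_2$ is strictly convex, $QS\zeta=0$. But $\|V\zeta\|=\eta>\|QS-V\|$, a contradiction.

\smallskip
\noindent\textsc{Step 2:} \emph{A formula for the numerical radius.} For $T\in L(X)$ and $R\in L(X,\ell_2)$ put
$$
v_1(T)=\sup_n\|T^*b_n^*\|,\qquad v_2(R)=\sup\bigl\{|\ip{R\xi}{Q\xi}|\ :\ \xi\in B_X,\ \|Q\xi\|=1\bigr\}.
$$
Adding a multiple of $b_n$ to $\xi$ changes neither $Q\xi$ nor $b_m^*(\xi)$ for $m\neq n$. This has two consequences. First, the points of $B_X$ at which $\|Q\xi\|=1$ or some $|b_n^*(\xi)|=1$ are dense in $S_X$. Second, for each $n$, every point of $B_X$ is a convex combination of two points of $B_X$ at which $|b_n^*|=1$. So Eq.~\eqref{eq-dense} gives
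$$
v(T)=\max\{v_1(T),\ v_2(QT)\}.
$$
Moreover, $T\in\NRA(X)$ if some $T^*b_n^*$ is norm attaining and has norm $v(T)$, and also if the supremum $v_2(QT)$ is attained and equals $v(T)$.

\smallskip
\noindent\textsc{Step 3:} \emph{The operators $R$ for which $v_2(R)$ is attained are dense in $L(X,\ell_2)$.} Every operator from $c_0$ into $\ell_2$ is compact. So, after a small perturbation, we may suppose that $Rb_m=0$ for $m$ larger than some $N$. Then
$$
R\xi=\sum_{m=1}^Nb_m^*(\xi)w_m+tw_0+Uy+Dg,
$$
with $w_0,\dots,w_N\in\ell_2$, $U\in L(\ell_2)$ and $D\in L(G,\ell_2)$. If $\|y\|=1$, then $p(t,y,g)\leq1$ exactly when $|t|\leq\frac12$ and $g\in A$. For such $(t,y,g)$, we can give $b_1^*(\xi),\dots,b_N^*(\xi)$ any values of modulus at most one, with $\xi\in B_X$, by choosing $x$ supported in $\{1,\dots,N\}$. Therefore $v_2(R)=\sup\{\phi_n(y):n\in\N,\ y\in S_{\ell_2}\}$, where
$$
\phi_n(y)=\sum_{m=1}^N|\ip{w_m}y|+\tfrac12|\ip{w_0}y|+|\ip{Uy}y|+|\ip{Da_n}y|.
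$$
If this last supremum is attained, so is $v_2(R)$.

Fix $\eps>0$, write $\mu=v_2(R)$, and choose $n$ and $y_0$ with $\phi_n(y_0)>\mu-\eps/4$. Add $\eps\omega\,a_n^*\otimes y_0$ to $D$, for a suitable modulus-one $\omega$. The new functions satisfy
$$
\phi_n(y_0)>\mu+3\eps/4\qquad\text{and}\qquad\phi_k\leq\mu+\eps/2\quad(k\neq n).
$$
We finish as in \cite{AP}. By Stegall's principle, there is a functional $h$ on $\ell_2$ with $\|h\|<\eps/4$ such that $\phi_n+|h|$ attains its maximum on $S_{\ell_2}$, say at $y_1$. Add $\omega'h\otimes y_1$ to $U$, with $|\omega'|=1$ chosen so that $|\ip{Uy_1}{y_1}|$ increases by $|h(y_1)|$. Each $\phi_k$ increases by at most $|h|$, so the new supremum is attained at $(n,y_1)$. These two perturbations change $R$ by less than $3\eps$.

\smallskip
\noindent\textsc{Step 4:} \emph{$\NRA(X)$ is dense.} Let $T\in L(X)$. If $v(T)=0$, then $T\in\NRA(X)$. If $v_2(QT)>v_1(T)$, take $R$ close to $QT$ as in Step~3, and put $S=T+\iota(R-QT)$. Then $QS=R$ and still $v_2(QS)>v_1(S)$, so $S\in\NRA(X)$.

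In the remaining case $v(T)=v_1(T)>0$. The Bishop-Phelps theorem provides $n$ and a norm attaining $\varphi\in X^*$ with $\|\varphi\|>v(T)$ and $\|\varphi-T^*b_n^*\|$ as small as we wish. The operator $S=T+(\varphi-T^*b_n^*)\otimes b_n$ satisfies $S^*b_n^*=\varphi$, $QS=QT$, and $S^*b_m^*=T^*b_m^*$ for $m\neq n$. By Step~2, $v(S)=\|\varphi\|$ and $S\in\NRA(X)$.
\end{proof}

One question is left open. Theorem~\ref{th-beta} shows that Acosta's renorming theorem cannot be carried over to complex scalars through property $\beta$ alone. We do not know whether every complex Banach space has an equivalent norm for which the numerical radius attaining operators are dense.

\end{document}
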